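# Eppstein's conjecture on the number of Hamiltonian cycles in cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Eppstein's 2003 conjecture that every edge of a simple cubic graph on $n$ vertices lies in at most $2^{\lfloor n/3\rfloor}$ Hamiltonian cycles. The bound is attained for every even $n\ge4$. For even $n\ge40$, the maximum total number of Hamiltonian cycles is also exactly $2^{\lfloor n/3\rfloor}$, whereas 3-connected cubic graphs have only $O(1.2345^n)$. The proofs use Measure & Conquer and need no computer search.

## 1. Introduction

Graphs are simple unless stated otherwise. A graph is *subcubic* if its maximum degree is at most 3. Let $h(G)$ be the number of Hamiltonian cycles of $G$, and $h(G,e)$ the number that contain the edge $e$.

### Previous results

Eppstein [2] proved that an $n$-vertex cubic graph has $O(2^{3n/8})=O(1.297^n)$ Hamiltonian cycles, and constructed cubic graphs with $2^{n/3}\approx1.260^n$ of them. After a computer search up to 20 vertices, he made the following conjecture [2, Section 7].

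> In every $n$-vertex cubic graph, each edge lies in at most $2^{\lfloor n/3\rfloor}$ Hamiltonian cycles.

Gebauer [5] improved the upper bound to $O(1.276^n)$ and gave a listing algorithm with that running time. Horak and Kim [6] determined the maximum number of perfect matchings in a connected cubic graph. Since the complement of a Hamiltonian cycle is a perfect matching, their theorem gives $h(G)=O(1.2721^n)$. To our knowledge this is the best previous bound, so even the exponential growth rate was open.

### New results

Write $F^-$ for an edge-transitive graph $F$ with one edge deleted. Put
$$f(j)=2^{\lfloor j/3\rfloor},\qquad \beta=\sqrt{32/21}<1.2345,\qquad J=K_{3,3}^- .$$

**Theorem 1.** If $G$ is subcubic with $N$ vertices of degree 3, then $h(G,e)\le f(N)$ for every edge $e$. In particular, Eppstein's conjecture holds.

The bound is sharp for every even $n\ge4$. Write $n=4i+6j$ with $i\in\{0,1,2\}$. Arrange $i$ copies of $K_4^-$ and $j$ copies of $J$ in a ring, joining consecutive copies by an edge between their degree-2 vertices. The two kinds of piece can be traversed in 2 and 4 ways. Each joining edge therefore lies in $2^i4^j=f(n)$ Hamiltonian cycles. For $i=0$ this is Eppstein's graph, which we call $R_n$.

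The next theorem shows that a nearly extremal graph consists almost entirely of copies of $J$. Note that $\beta^6<3.54<4$. Let $k(G)$ be the maximum number of vertex-disjoint copies of $J$ in $G$.

**Theorem 2.** If $G$ is cubic with $n$ vertices and $k=k(G)$, then $h(G,e)\le4^k\beta^{\,n-6k}$ for every edge $e$.

**Corollary 3.**

1. A cubic graph with no copy of $J$ has at most $\frac32\beta^n$ Hamiltonian cycles. This covers all 3-connected cubic graphs with $n\ge8$.
2. For even $n\ge40$, the maximum number of Hamiltonian cycles in an $n$-vertex cubic graph is exactly $2^{\lfloor n/3\rfloor}$. If also $6\mid n$, then $R_n$ is the unique extremal graph.
3. The Hamiltonian cycles of an $n$-vertex subcubic graph can be listed deterministically in time $2^{n/3}n^{O(1)}$ and polynomial space. This time is optimal up to the polynomial factor.

Part 2 needs some restriction on $n$: the Heawood graph has $24>f(14)$ Hamiltonian cycles.

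### Method

Fernau, Gaspers and Raible [3] apply Measure & Conquer [4] to spanning trees of subcubic graphs. Their measure assigns fractional values in advance to structures whose contribution is collected later, and it may differ from the natural parameter by an unbounded amount.

We use Measure & Conquer for counting. One measure pays in advance for the independent cycles of the undecided subgraph (Section 2). A second pays in advance for copies of $J$ (Section 4).

The branching in Section 2 is the circuit procedure from the TSP algorithm of Xiao and Nagamochi [7], and our first measure is a variant of their vertex and component weights. Their algorithm discards tours and so does not bound their number. The cut and 4-cycle operations are standard; compare [2, 6]. A related weighted induction for counting all cycles appears in [1].

### Conventions

Let $N(G)$ be the number of degree-3 vertices of a subcubic graph $G$, and let $U(G)$ be the subgraph they induce. The edges omitted by a Hamiltonian cycle form a perfect matching of $U(G)$. Writing $\operatorname{pm}$ for the number of perfect matchings, we get
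$$h(G)\le\operatorname{pm}(U(G)).\tag{1}$$
If $e$ is incident with a degree-2 vertex or lies in a 2-edge-cut, then $h(G)=h(G,e)$.

## 2. Perfect matchings in graphs without 4-cycles

Set
$$a=\frac{21}{16\sqrt2},\qquad b=\frac{16}{21},\qquad t=\frac{21}{32}.$$
Then $a,b<1$, $\;a^2b^2=\frac12$ and $a^2b=t=\beta^{-2}$.

Let $r(H)$ be the cyclomatic number of $H$: the number of edges, minus the number of vertices, plus the number of components. Define
$$\Phi(H)=a^{-|V(H)|}\,b^{-r(H)}.$$
This measure is multiplicative over components and does not increase on passing to a subgraph. Deleting a vertex that lies on a cycle lowers $r$ by at least 1.

**Lemma 4.** Let $H$ be subcubic, with no 4-cycle and no cubic component. Then $\operatorname{pm}(H)\le\Phi(H)$ and $\operatorname{pm}(H)\le\beta^{|V(H)|}$.

*Proof.* The second bound follows from the first. If $H$ has a perfect matching, each component has even order $\nu$. Not being cubic, it has at most $3\nu/2-1$ edges. Its cyclomatic number is thus at most $\nu/2$, and its measure is at most $\beta^\nu$.

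We prove the first bound by induction on $|V(H)|+|E(H)|$. The hypotheses pass to subgraphs. We may assume that $H$ is nonempty, is connected and has a perfect matching. By parity, a bridge lies in all perfect matchings or in none, so we can delete its ends or the bridge itself and apply induction. Hence assume that $H$ is 2-edge-connected. It then has a vertex of degree 2.

**Necklaces.** Let $g$ be an edge of a 2-edge-connected subcubic graph $K$. Every bridge of $K-g$ separates the ends of $g$. Call $g$ and these bridges *links*, and call the components left after deleting all links *beads*. The links join the beads in a cyclic order, so
$$r(K)=1+\sum_B r(B),$$
where $B$ ranges over the beads. Each bead is a single vertex or is 2-edge-connected. In the latter case all its vertices lie on cycles of the bead, and the links attach at two different vertices.

Take the necklace of $H$ for an edge at a degree-2 vertex. That vertex is a bead. Call a bead odd or even according to its order.

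A perfect matching contains exactly one of the two links at an odd bead, and both or neither at an even bead. The set of links it uses is therefore one of two complementary sets, which we call *states*.

Fix a state. The *cost* of a bead $B$ is $\Phi(B')/\Phi(B)$, where $B'$ is $B$ with the vertices covered by the state deleted. By induction, the number of perfect matchings in this state is at most $b\,\Phi(H)$ times the product of the costs. The costs satisfy these bounds:

| Bead | Cost at most |
|---|---|
| single vertex | $a$ |
| larger odd bead | $ab$ |
| even bead, both links used | $a^2b=t$ |
| even bead, neither link used | $1$ |

Suppose there are $p\ge1$ single-vertex beads, $q$ larger odd beads and $\ell$ even beads. Each even bead has its links used in exactly one state. Since $t^i+t^{\ell-i}\le1+t^\ell$ for $0\le i\le\ell$,
$$\rho:=\frac{\operatorname{pm}(H)}{\Phi(H)}\le b\,a^p(ab)^q(1+t^\ell).$$
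If $q\ge1$, then $\rho\le2a^2b^2=1$. So let $q=0$, which makes $p$ even.

- If $p\ge6$, then $\rho\le2a^6b<0.98$.
- If $p=4$, then $\ell\ge1$ because $H$ is not a 4-cycle. So $\rho\le a^4b(1+t)<0.94$.
- If $p=2$ and $\ell\ge2$, then $\rho\le t(1+t^2)<0.94$.

Since $H$ is simple, only the case $p=2$, $\ell=1$ remains.

**The remaining case.** Here $H$ consists of an even bead $B$ and a path $xvwy$ with $x,y\in V(B)$. The vertices $x,y$ have degree 2 in $B$. They are nonadjacent because $H$ has no 4-cycle.

If $r(B-x-y)\le r(B)-2$, then $B$ costs at most $a^2b^2=\frac12$ in one state, and $\rho\le\frac32t<1$.

Otherwise $y$ lies on no cycle of $B-x$. Take the necklace of $B$ for an edge $g$ at $x$. No cycle of $B-g$ contains $x$ or $y$, so both are single-vertex beads. They split the other beads into two chains. Both chains are nonempty because $x,y$ are nonadjacent, and their orders have the same parity. If both orders are odd, then $B-x-y$ has no perfect matching, and $\rho\le t$.

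Suppose both orders are even. Together with $v,w$, we have three chains of even order between $x$ and $y$. By parity, a perfect matching matches $x$ and $y$ into the same chain, and this choice determines all links. There are thus three states.

Now $r(H)$ exceeds the sum of the cyclomatic numbers of the beads by 2, and each of $x,y,v,w$ costs $a$. Each state therefore contributes to $\rho$ at most $a^4b^2=t^2$ times the costs of the two chains of $B$.

A chain with an odd bead has at least two odd beads, so it costs at most $a^2$ in every state. A chain of even beads always costs at most 1, and it costs at most $t$ when $x,y$ are matched into it. According as two, one or none of the chains of $B$ contain an odd bead, $\rho$ is at most
$$3t^2a^4<0.96,\qquad t^2a^2(2+t)<0.99,\qquad t^2(1+2t)=\tfrac{32634}{32768}<1.\qquad\blacksquare$$

## 3. Proof of Theorem 1

We use induction on the number of edges. We may assume that $G$ is Hamiltonian and has $n\ge4$ vertices. For a smaller subcubic graph $G'$ that is not cubic, the induction hypothesis gives $h(G')\le f(N(G'))$.

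### Step 1: vertices of degree 2

Suppose $v$ has exactly two neighbours $x,y$. If $xy$ is an edge, no Hamiltonian cycle uses it, and we delete it. Otherwise we replace the path $xvy$ by an edge $xy$, which takes the role of $e$ if $e$ was on the path. In both cases induction applies.

So assume that $G$ is cubic.

### Step 2: small cuts

Suppose some edge cut $(X,Y)$ with $|X|,|Y|\ge2$ has at most three edges, and choose one with fewest edges. Its edges form a matching, since moving a vertex incident with two of them to the other side would give a smaller such cut.

Let $G_X$ arise by contracting $Y$ to a vertex, and define $G_Y$ symmetrically. Both graphs are simple and smaller than $G$. A Hamiltonian cycle of $G$ uses exactly two cut edges. Its images in $G_X$ and $G_Y$ are Hamiltonian cycles, and they determine it.

If the cut has two edges, then $h(G)\le f(|X|)f(|Y|)\le f(n)$.

If it has three edges, assume that $e$ has an end in $X$. There are at most $f(|X|+1)$ choices for the image in $G_X$. This image determines the omitted cut edge $g$, and $h(G_Y-g)\le f(|Y|-1)$. Hence $h(G,e)\le f(|X|+1)f(|Y|-1)\le f(n)$.

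We may therefore assume:
$$\text{every edge cut with at least two vertices on each side has at least four edges.}\tag{2}$$
If $n\le6$, then $G$ is $K_4$ or $K_{3,3}$, and $h(G,e)$ is 2 or 4 respectively. So let $n\ge8$. By (2), $G$ contains no triangle and no $K_{2,3}$.

### Step 3: 4-cycles

Suppose $C=x_1x_2x_3x_4$ is a 4-cycle, and let $y_i$ be the third neighbour of $x_i$. The $y_i$ are distinct and lie outside $C$. Put
$$G_0=G-V(C),\qquad G_1=G_0+y_1y_2+y_3y_4,\qquad G_2=G_0+y_2y_3+y_4y_1.$$
The added edges are called *new*. They may be parallel to old edges.

A Hamiltonian cycle of $G$ contains either two opposite edges of $C$ or three edges of $C$. Replace each passage from $y_i$ through $C$ to $y_j$ by the new edge $y_iy_j$. This is a bijection onto the disjoint union, over $i=1,2$, of the Hamiltonian cycles of $G_i$ that use at least one new edge.

Call an edge $g$ of $G_i$ *exceptional* if $G_i$ has two parallel pairs and $g$ belongs to neither. New edges are never exceptional. We claim that
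$$h(G_i,g)\le f(n)/2\quad\text{whenever $g$ is not exceptional.}\tag{3}$$
Indeed, $G_i$ is cubic with at least four vertices, so a Hamiltonian cycle uses exactly one edge of each parallel pair, and either edge may be used.

- With no parallel pair, $h(G_i,g)\le f(n-4)$.
- With one pair, deleting one of its edges gives $h(G_i)\le2f(n-6)$.
- With two pairs and $g$ in one of them, $h(G_i,g)=2h(G_0)\le2f(n-8)$.

Each of these bounds is at most $f(n)/2$, which proves (3). Up to symmetry, there are three positions for $e$.

*Case $e=x_1y_1$.* The image of a cycle through $e$ contains the new edge at $y_1$. Applying (3) to $G_1$ and $G_2$ gives $h(G,e)\le f(n)$.

*Case $e=x_1x_2$.* An image in $G_1$ contains the new edge $y_3y_4$, so there are at most $f(n)/2$ of these. A cycle mapped to $G_2$ contains the path $x_1x_2x_3x_4$ or the path $x_2x_1x_4x_3$. Each path forces three specified disjoint edges to be omitted, so each accounts for at most $f(n-6)=f(n)/4$ cycles. The total is at most $f(n)$.

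*Case $e\in E(G_0)$.* The bijection gives
$$h(G,e)=h(G_1,e)+h(G_2,e)-2h(G_0,e).$$
If $e$ is exceptional in neither graph, (3) suffices.

The edge $e$ cannot be exceptional in both. If it were, $y_1y_2y_3y_4$ would be a 4-cycle of $G$. As $G$ is connected and cubic, this cycle would be all of $G_0$, so $e$ would be parallel to a new edge.

Finally, suppose $e$ is exceptional only in $G_1$, say. Then $h(G_1,e)=4h(G_0,e)$, and
$$h(G,e)=h(G_2,e)+2h(G_0,e)\le f(n)/2+2f(n-8)\le f(n).$$

### Step 4: girth at least 5

Now $G$ has girth at least 5, so $n\ge10$. Let $x$ be an end of $e$. For each of the two edges $xy\ne e$, fix a neighbour $v\ne x$ of $y$.

A Hamiltonian cycle through $e$ omits exactly one such edge $xy$. It then uses $yv$ and omits exactly one of the two other edges $vu$ at $v$. This splits the cycles into four classes. In each class, the remaining omitted edges form a perfect matching of
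$$H=G-\{x,y,v,u\}.$$

The path $xyvu$ is induced, and six edges leave it. If $H$ were disconnected, some component would receive at most three of them. By (2), that component would be a single vertex with three neighbours on the path, which creates a triangle.

So $H$ is connected, with $n-4$ vertices and $3n/2-9$ edges. Hence $r(H)=n/2-4$ and $\Phi(H)=(ab)^4\beta^n=\beta^n/4$. Lemma 4 gives
$$h(G,e)\le4\lfloor\beta^n/4\rfloor.$$

We have $\beta^{12}<16$, $\beta^{16}<32$, $\beta^{26}<256$ and $\beta^6<4$. Thus $\beta^n\le f(n)$ for all even $n\ge10$ other than $10,14,20$. For these three values,
$$\beta^{10}<8.3,\qquad\beta^{14}<19.1,\qquad\beta^{20}<67.6.$$
Rounding gives $h(G,e)\le8,\,16,\,64$ respectively, and these equal $f(n)$. $\blacksquare$

## 4. Proof of Theorem 2

Let $\kappa=4/\beta^6=4t^3$, so that $1<\kappa<1.131$. Our second measure is
$$\Psi(G)=\beta^{N(G)}\kappa^{k(G)}.$$
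We use the inequalities
$$t\kappa<1,\qquad 2t^2\kappa<0.98,\qquad t^2+2t^3<1.\tag{4}$$

Let $Q_3$ denote the cube, and let $F\in\{K_4,K_{3,3},Q_3\}$. In a subcubic graph, at most two edges leave the vertex set of a copy of $F^-$. Consequently:

> **(∗)** In a 2-connected subcubic graph with more vertices than $F$, exactly two edges leave each copy of $F^-$, and all vertices of the copy have degree 3 in the graph.

**Proposition 5.** If $G$ is subcubic but not cubic, then $h(G)\le\Psi(G)$.

To deduce Theorem 2, subdivide $e$. The resulting graph has exactly $h(G,e)$ Hamiltonian cycles, so we may assume it is 2-connected. By (∗), the new vertex lies in no copy of $J$. Thus $k$ has not increased, and Proposition 5 gives the required bound.

*Proof of Proposition 5.* We use induction on the number of edges. A graph that is not 2-connected has no Hamiltonian cycle, and we discard such graphs whenever they arise. So $G$ is 2-connected and $N=N(G)$ is even.

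**Small cases.** For $N\in\{0,2,4,8,10\}$, Theorem 1 gives $h(G)\le f(N)\le\beta^N$.

For $N=6$ it gives $h(G)\le4$. As $\beta^6>3$, it suffices by (1) to show that $U=U(G)$ contains $J$ whenever $\operatorname{pm}(U)\ge4$.

Choose a vertex $v$ of degree at most 2 in $U$. Since $G$ contains no $K_4$, any four vertices span at most two perfect matchings. So $v$ has two neighbours $x,y$ in $U$, and each of $U-v-x$ and $U-v-y$ has two perfect matchings and hence a 4-cycle.

Write the first cycle as $yz_1z_2z_3$. The second consists of $x$ and a path on $\{z_1,z_2,z_3\}$. If that path used $z_1z_3$, then $z_1$ or $z_3$ would have degree 4. So the second cycle is $xz_1z_2z_3$, and $U$ contains $J$ with parts $\{x,y,z_2\}$ and $\{v,z_1,z_3\}$.

Now let $N\ge12$, and apply the first of the following rules that is applicable. Every graph produced is subcubic, is not cubic, and has fewer edges than $G$.

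**Rule A.** *There is a set $X$ of degree-3 vertices with exactly two leaving edges, and either $|X|\in\{4,8,10\}$ or $X$ is the vertex set of a copy of $J$.*

By 2-connectivity, the leaving edges have distinct ends in $X$. Let $s$ be the number of Hamiltonian paths of $G[X]$ between these ends. Joining both ends to a new vertex and applying Theorem 1 gives $s\le f(|X|)$. If $s=0$, then $h(G)=0$.

Otherwise keep one such path and delete the other edges of $G[X]$, obtaining $G'$. Then $h(G)=s\,h(G')$, $\;N(G')=N-|X|$ and $k(G')\le k(G)$.

If $|X|\in\{4,8,10\}$, then $s\le\beta^{|X|}$. If $X$ spans $J$, then $s\le4=\beta^6\kappa$. In this case also $k(G')\le k(G)-1$, because each vertex of $X$ now has degree 2 and a neighbour of degree 2, and so lies in no copy of $J$. In both cases $s\,\Psi(G')\le\Psi(G)$.

From now on, by (∗), $G$ contains none of $K_4^-$, $J$, $Q_3^-$. In particular, $\Psi(G)=\beta^N$.

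**Rule B.** *$G$ contains $K_4$, $K_{3,3}$ or $Q_3$ with one vertex deleted.*

Call the full graph $F$, and let $X$ be the vertex set of the copy, so that $|X|=3,5,7$ respectively. Call the three degree-2 vertices of the copy its *ports*. The copy is induced, since otherwise at most one edge would leave $X$.

At most three edges leave $X$, so every Hamiltonian cycle traverses $X$ in a single path between two ports. Any two ports are joined by exactly $s$ Hamiltonian paths of $G[X]$, where $s=1,2,2$ respectively.

If only two edges leave $X$, keep one path between their ports and delete the other edges of $G[X]$. If three leave, contract $X$ to a vertex. The contraction is simple, since two ports with a common outside neighbour would give a copy of $F^-$.

Either way, the resulting graph $G'$ has $h(G)=s\,h(G')$ and $N(G')=N-|X|+1$. Any copy of $J$ in $G'$ must contain the contracted vertex, so $k(G')\le1$. Thus $s\,\Psi(G')/\Psi(G)$ is at most $t\kappa$, $2t^2\kappa$ or $2t^3\kappa$. All three are less than 1 by (4).

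From now on, $G$ contains no triangle, no $K_{2,3}$ and no cube with one vertex deleted.

**Rule C.** *$G$ contains a domino whose six vertices all have degree 3 in $G$.* A *domino* consists of two paths $x_1ux_2$ and $x_4vx_3$ together with the edges $x_1x_4$, $uv$, $x_2x_3$.

The domino is induced, since another edge would create a triangle or $J$. Let $y_i$ be the outside neighbour of $x_i$. Then $y_1\ne y_2$ and $y_3\ne y_4$, since otherwise $G$ would contain a cube with one vertex deleted. Contract the two paths to vertices $u^*,v^*$, keeping one edge between them. The resulting graph $G'$ is simple, and $N(G')=N-4$.

A Hamiltonian cycle meets the domino in one of seven patterns. If it omits $uv$, the possibilities are
$$\{x_1ux_2,\ x_4vx_3\},\qquad x_1ux_2x_3vx_4,\qquad x_2ux_1x_4vx_3.$$
If it uses $uv$, they are
$$x_1x_4vux_2x_3,\qquad x_4x_1uvx_3x_2,\qquad\{x_1x_4,\ x_2uvx_3\},\qquad\{x_1uvx_4,\ x_2x_3\}.$$
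The first five patterns correspond bijectively to the five ways of passing through $u^*,v^*$ in $G'$. Each of the last two is enforced by deleting three disjoint edges of the domino. Hence
$$h(G)=h(G')+h(G'')+h(G'''),$$
where $G''$ and $G'''$ are subgraphs of $G$ with $N-6$ vertices of degree 3.

Suppose $G'$ is 2-connected and contains a copy of $J$. If the copy misses $v^*$, then $u^*$ is either outside the copy or one of its two degree-2 vertices. This yields a $K_{2,3}$ in $G$, which is impossible. By symmetry, the copy contains both $u^*$ and $v^*$. By (∗), undoing the contraction gives ten degree-3 vertices with two leaving edges, so Rule A would apply.

Therefore $G'$ is discarded or has $k(G')=0$. It follows that $h(G)\le(t^2+2t^3)\Psi(G)\le\Psi(G)$.

**Rule D.** *$U(G)$ contains a 4-cycle.*

Its four outside neighbours are distinct. Define $G_1,G_2$ as in Section 3, Step 3. The same bijection gives $h(G)\le h(G_1)+h(G_2)$, and $N(G_i)=N-4$.

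Suppose a new edge of $G_i$ is parallel to an old edge. Since Rule C does not apply, one of its ends has degree 2. Then $G_i$ is not 2-connected and is discarded.

So a retained $G_i$ is simple. By (∗), any copy of $J$ in it consists of degree-3 vertices. If such a copy used at most one new edge, then $U(G)$ would contain $K_{3,3}$ with two edges deleted. That graph contains $K_{2,3}$ if the two edges are adjacent, and is a domino otherwise. Both are excluded.

Thus every copy of $J$ uses both new edges, and $k(G_i)\le1$. Hence $h(G)\le2t^2\kappa\,\Psi(G)\le\Psi(G)$.

**No rule applies.** Then $U(G)$ has no 4-cycle. It has no cubic component, because $G$ is connected and not cubic. By (1) and Lemma 4, $h(G)\le\beta^N=\Psi(G)$. $\blacksquare$

## 5. Proof of Corollary 3

**Part 1.** Summing $h(G,e)$ over the three edges at a vertex gives $2h(G)$. Now apply Theorem 2 with $k=0$. A 3-connected cubic graph with $n\ge8$ has no copy of $J$, by (∗).

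**Part 2.** The rings in Section 1 give the lower bound. For the upper bound, let $G$ be cubic and Hamiltonian.

If $k(G)\ge1$, then $G$ has a 2-edge-cut by (∗). For an edge $e$ in this cut, $h(G)=h(G,e)\le f(n)$.

If $k(G)=0$, then $h(G)\le\frac32\beta^n<f(n)$. Indeed, for $n=40,42,44$ the middle term is below $6835$, $10415$, $15870$, while $f(n)$ is $8192$, $16384$, $16384$. Larger $n$ follow from $\beta^6<4$.

Now suppose $6\mid n$ and $h(G)=2^{n/3}$. Then $k(G)\ge1$, so some edge lies in $4^{n/6}$ Hamiltonian cycles. Since $\beta^6<4$, Theorem 2 forces $k(G)=n/6$. A connected cubic graph covered by disjoint copies of $J$ is $R_n$.

**Part 3.** For a cubic input, choose an edge $e$ and treat separately $G-e$ and the graph with $e$ subdivided. So assume the input is not cubic.

Run the recursion of Proposition 5. Each rule can be found and applied in polynomial time. As soon as a recursive call outputs a cycle, convert it into the boundedly many corresponding cycles of the parent graph. Graphs with $N\le10$ are solved by trying all edge subsets of $U(G)$.

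When no rule applies, list the perfect matchings of $U(G)$ and test whether their complements are Hamiltonian cycles. The matchings can be listed with polynomial delay and space, by branching on edges and pruning with a polynomial-time perfect matching test. By Lemma 4 there are at most $\Psi(G)$ of them.

The work at a recursion node with graph $G'$ is therefore $\Psi(G')\,n^{O(1)}$. In every rule, the measures of the retained children sum to at most the measure of the parent. The depth is $O(n)$, so the total time is $\Psi(G)\,n^{O(1)}$ and the space is polynomial. Finally,
$$\Psi(G)\le\beta^n\kappa^{n/6}=2^{n/3}.$$
The graphs $R_n$ show that the output can have this size. $\blacksquare$
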